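\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\po}{\preccurlyeq}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}

\title{\bf The total length of the random minimal directed spanning tree in higher dimensions}
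\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimal directed spanning tree on $n$ random points of the unit $d$-cube, each point is joined to its nearest predecessor in the coordinatewise order. Penrose and Wade found the limit law of the total $\alpha$-power weighted length for $d=2$; it is not normal when $\alpha\ge1$. We find the limit law for all $d\ge3$ and all $\alpha>0$, for the tree and the forest, on Poisson and on binomial points. It is always normal, but there is a phase transition in the variance. This has order $n^{1-2\alpha/d}$ for $\alpha<d/2$, and order $(\log n)^{d-2}$ for $\alpha\ge d/2$, when long edges near the coordinate axes dominate. We also prove an Edgeworth expansion, which covers $d=2$, $\alpha<1$ as well. It gives the exact rate of normal approximation, with a second transition at $\alpha=d/3$, for all but finitely many $\alpha$ in each dimension. Exceptional values of $\alpha$, at which convergence is faster, do occur.
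\end{abstract}

\section{Introduction}

The total length of a graph formed by joining nearby random points is usually asymptotically normal, being a sum of many small and almost independent terms. A constraint on the direction of the edges can change this, because points close to the boundary may have no admissible neighbour nearby.

The basic example is the \emph{minimal directed spanning tree} (MDST) of Bhatt and Roy \cite{BR}, a model for drainage and communication networks. Each point of a random subset of $(0,1]^d$ is joined to the nearest point, among the others and the origin, that lies below it in every coordinate. Deleting the edges at the origin leaves the \emph{minimal directed spanning forest} (MDSF). We study the sum of the $\alpha$th powers of the edge lengths.

For $d=2$, Penrose and Wade \cite{PW06} showed that this sum is asymptotically normal if $\alpha<1$. If $\alpha\ge1$, the centred sum converges without scaling to a non-normal law, described by a fixed-point equation. They later treated all dimensions for a different order, which constrains only one coordinate \cite{PW10}. Georgiou, Tawhari and Wade \cite{GTW} recently extended the planar theorem, for $\alpha=1$, to general cones of directions. They list higher dimensions, and the coordinatewise order in particular, as an open problem. For that order and $d\ge3$, the earlier distributional results concern the edges at the origin. The weight of these edges, which has a Dickman-type limit in the plane \cite{PW04}, is asymptotically normal with variance of order $(\log n)^{d-2}$. This was proved by Bai, Lee and Penrose \cite{BLP} for $\alpha=1$, and by Bhattacharjee \cite{Bh} for all $\alpha$, with an error bound $O((\log n)^{-(d-2)/2})$.

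Here we determine the limit law of the total weight for all $d\ge3$ and $\alpha>0$ (Theorem \ref{main}), completing the main theorem of \cite{PW06} to all dimensions. We then determine the speed of convergence in the normal cases (Theorem \ref{rate}).

The difficulty is that edges of all lengths between $n^{-1/d}$ and $1$ occur, near faces of all dimensions, and interact. We deal with them together, through a bound on cumulants. Cumulants were used for stabilizing functionals in \cite{BY,ERS}, where there is a single length scale. Our bound comes instead from Good's formula \cite{Good}, which we turn into a sum over trees rooted at the longest edge. Stein's method \cite{LPS,Tr,Bh} gives upper bounds on the error of normal approximation for related graphs. By combining cumulants with estimates on characteristic functions, we obtain the leading term of the error.

\section{Definitions and main results}

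Let $d\ge2$ and $Q:=(0,1]^d$. Write $x^{(1)},\dots,x^{(d)}$ for the coordinates of $x\in\R^d$ and $\|x\|$ for its Euclidean norm. Write $y\po x$ if $y^{(j)}\le x^{(j)}$ for all $j$. For a locally finite set $\cS$, let $R(x;\cS)$ be the distance from $x$ to the nearest $y\in\cS\setminus\{x\}$ with $y\po x$, or zero if there is none. For finite $\cS$ and $\alpha>0$, set
\[
\LL^\alpha(\cS):=\sum_{x\in\cS}R(x;\cS)^\alpha .
\]
If $\cS\subset Q$ and $\cS^0:=\cS\cup\{0\}$, then $\LL^\alpha(\cS)$ is the weight of the MDSF and $\LL^\alpha(\cS^0)$ is that of the MDST. For random $\cS$, put $\tL^\alpha(\cS):=\LL^\alpha(\cS)-E\LL^\alpha(\cS)$.

Let $\Po_n$ be a Poisson process of intensity $n$ on $Q$, and let $\X_n$ consist of $n$ independent uniform points of $Q$. Throughout, $n\ge3$ and
\[
L:=(\log n)^{d-2},\qquad \sigma:=(n^{1-2\alpha/d}+L)^{1/2}.
\]

\begin{theorem}\label{main}
Suppose $d\ge3$, and let $n\to\infty$.

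(i) If $0<\alpha<d/2$, there are constants $0<t_\alpha^2\le s_\alpha^2$ such that
\[
n^{\alpha/d-1/2}\tL^\alpha(\Po_n)\tod\NN(0,s_\alpha^2),\qquad
n^{\alpha/d-1/2}\tL^\alpha(\X_n)\tod\NN(0,t_\alpha^2).
\]
The same limits hold with $\Po_n^0$ and $\X_n^0$ in place of $\Po_n$ and $\X_n$.

(ii) If $\alpha\ge d/2$, there are constants $u_\alpha^2>0$ and $u_{\alpha,0}^2>0$ such that
\[
L^{-1/2}\tL^\alpha(\Po_n)\tod\NN(0,u_\alpha^2),\qquad
L^{-1/2}\tL^\alpha(\Po^0_n)\tod\NN(0,u_{\alpha,0}^2).
\]
The same limits hold with $\X_n$ and $\X_n^0$ in place of $\Po_n$ and $\Po_n^0$.

In every case the variance converges to that of the limit.
\end{theorem}

Let $\Phi$ be the standard normal distribution function, and define
\[
\rho:=\begin{cases}
n^{-1/2}&(0<\alpha<d/3),\\
n^{3\alpha/d-3/2}(\log n)^{d-2}&(d/3\le\alpha<d/2),\\
(\log n)^{-(d-2)/2}&(\alpha\ge d/2).
\end{cases}
\]

\begin{theorem}\label{rate}
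Suppose that $d\ge3$ and $\alpha>0$, or that $d=2$ and $0<\alpha<1$. Let $\cS_n$ be one of $\Po_n,\Po_n^0,\X_n,\X_n^0$, and set $W_n:=\tL^\alpha(\cS_n)/(\Var\,\LL^\alpha(\cS_n))^{1/2}$.

(i) As $n\to\infty$,
\[
\sup_{x\in\R}\Big|P[W_n\le x]-\Phi(x)-\tfrac16E[W_n^3](1-x^2)\Phi'(x)\Big|=O(\rho\sigma^{-1/2}).
\]

(ii) The limit $\gamma:=\lim_n\rho^{-1}E[W_n^3]$ exists and is finite, and
\[
\rho^{-1}\sup_{x\in\R}|P[W_n\le x]-\Phi(x)|\to\frac{|\gamma|}{6\sqrt{2\pi}} .
\]

(iii) For each $d$, we have $\gamma\ne0$ for all but finitely many $\alpha$.

(iv) For every sufficiently large $d$, there is an $\alpha>d$ such that $\gamma=0$ for $\Po_n^0$ and $\X_n^0$.
\end{theorem}

\noindent\textbf{Remarks.}
All the constants are explicit integrals; see (\ref{consts}) and (\ref{third}). Those in Theorem \ref{main}(i) come from the edges away from the boundary. Those in (ii) come from the edges of length of order one near the axes. There are of order $L$ such edges, which explains why the plane is different. For $d\ge3$ these edges dominate even at $\alpha=d/2$. They dominate the third moment from $\alpha=d/3$ onwards.

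By (iv), exceptions must be allowed in (iii). We do not locate them. For example, for Euclidean length in three dimensions we prove the rate $O(n^{-1/2}\log n)$, but have not evaluated $\gamma$. We also do not give rates of convergence to the non-normal planar limits.

\medskip
Section \ref{general} contains general results on cumulants, which are applied in Section \ref{bounds}. Sections \ref{bulk} and \ref{bdry} treat the edges away from and near the boundary. The theorems are proved in Section \ref{proofs}. We write $|A|$ for Lebesgue measure and $[k]$ for $\{1,\dots,k\}$. Positive constants $c,C$ may change from line to line. They depend on $d$, $\alpha$ and any parameters declared to be fixed, but never on $n$.

\section{General results on cumulants}\label{general}

\subsection{An integral formula}

We treat the tree ($\chi:=0$) and the forest ($\chi:=1$) together. For finite $\cS\subset Q$, let $F(\cS)$ be the weight of the chosen graph. In the case of the tree, $R(x;\cS)$ will from now on mean $R(x;\cS^0)$. Put $F:=F(\Po_n)$ and $N:=\card(\Po_n)$.

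A \emph{pair} is $e=(x,r)$ with $x\in Q$ and $r\ge0$. It is \emph{null} if $r=0$. Set
\[
A(e):=\{y\in Q: y\po x,\ 0<\|x-y\|\le r\}.
\]
Call $e=(x,r)$ and $e'=(x',r')$ \emph{adjacent}, written $e\sim e'$, if $x\in A(e')$ or $x'\in A(e)$. For $\beta>0$,
\begin{equation}\label{void}
R(x;\cS)^\beta=\int_0^\infty\1\{\cS\cap A(x,r)=\emptyset\}f_\beta(r/\|x\|)r^{\beta-1}\ud r,
\end{equation}
where
\[
f_\beta(u):=\beta\1\{u\le1\}-\frac{\chi\beta}{2^\beta-1}\1\{1<u\le2\}.
\]
Indeed, the second term subtracts $\chi\|x\|^\beta$ exactly when $x$ is minimal. Note that $|f_\beta|\le\beta+2$. Define finite signed measures on pairs by
\[
\mu_\beta(\mathrm{d}e):=n\ud x\,f_\beta(r/\|x\|)r^{\beta-1}\ud r,\qquad
\mu_0(\mathrm{d}e):=n\ud x\,\delta_0(\mathrm{d}r).
\]
Given pairs $e_i=(x_i,r_i)$, $i\in[k]$, and $S\subseteq[k]$, set
\begin{align*}
w_S&:=\1\{x_j\notin A(e_i)\text{ for all }i,j\in S\}\exp\Big(-n\Big|\bigcup_{i\in S}A(e_i)\Big|\Big),\\
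U&:=U(e_1,\dots,e_k):=\sum_\pi c_\pi\prod_{S\in\pi}w_S .
\end{align*}
Here $\pi$ runs over partitions of $[k]$, and $c_\pi:=(-1)^{j-1}(j-1)!$ if $\pi$ has $j$ blocks.

Let $\kappa_{m,l}$ be the joint cumulant of $m$ copies of $F$ and $l$ copies of $N$. Then
\begin{equation}\label{cum}
\kappa_{m,l}=\sum_{\cB}\int U\prod_{i=1}^k\mu_{\beta_i}(\mathrm{d}e_i),
\end{equation}
where $\cB=\{I_1,\dots,I_k\}$ runs over partitions of $[m+l]$, and $\beta_i:=\alpha\,\card(I_i\cap[m])$. To see this, expand $F^mN^l$ as a sum over tuples of points, and let $\cB$ record which points coincide. By (\ref{void}) and the multivariate Mecke formula \cite[Theorem 4.4]{LP}, $E[F^mN^l]$ is the right side of (\ref{cum}) with $w_{[k]}$ in place of $U$. Substituting in the formula for cumulants in terms of moments gives (\ref{cum}).

\subsection{A bound by trees}

\begin{lemma}\label{tree}
With $T$ running over the trees on the vertex set $[k+p]$,
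\[
|U|\le k^{2k}e^{-n\max_{i\le k}|A(e_i)|}\sum_{p=0}^{k-1}\sum_T\int\prod_{\{i,j\}\in T}\1\{e_i\sim e_j\}\prod_{i=k+1}^{k+p}\mu_0(\mathrm{d}e_i).
\]
\end{lemma}

\begin{proof}
Let $\omega:=e^{2\pi\ii/k}$. We use the following form of Good's formula \cite{Good}:
\begin{equation}\label{good}
U=\frac1k\sum_{a\in[k]^k}\omega^{a_1+\dots+a_k}\prod_{j=1}^kw_{\{i:a_i=j\}}.
\end{equation}
To check it, write $U_S:=U(e_i,i\in S)$. By M\"obius inversion, $w_S$ is the sum over partitions of $S$ of the products of the $U_{S'}$ over the blocks $S'$. So the right side of (\ref{good}) equals $k^{-1}\sum_\pi\prod_{S\in\pi}(U_S\sum_{j=1}^k\omega^{j\,\card S})$. Only the one-block partition contributes, and it gives $U$.

Let $\zeta$ be a Poisson process of intensity $kn$ on $Q$. Give its points, and the $x_i$, independent uniform colours modulo $k$, with $x_i$ receiving colour $a_i$. Let $G$ be the event that, for each $i$, the set $A(e_i)$ contains no point of colour $a_i$. Then (\ref{good}) says that
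\[
U=k^{k-1}E[\omega^{a_1+\dots+a_k}\1_G].
\]
Consider the adjacency graph on $e_1,\dots,e_k$ and the null pairs $(y,0)$, $y\in\zeta$. Suppose the component of $e_1$ contains exactly $j<k$ of the $e_i$. Adding $1$ to all colours in this component preserves the law of the colours and the event $G$, and multiplies $\omega^{a_1+\dots+a_k}$ by $\omega^j\ne1$. Hence such $\zeta$ contribute nothing.

Otherwise, take a minimal tree in the graph containing all the $e_i$, and suppose it uses $p$ points of $\zeta$. These have degree at least two and are mutually non-adjacent. So $2p\le k+p-1$, that is, $p\le k-1$. Apply a union bound over trees, and the Mecke formula to these $p$ points. Since adding points can only destroy $G$, and $P[G]\le e^{-n|A(e_i)|}$ for each $i$, the result follows.
\end{proof}

\subsection{Two lemmas on characteristic functions}

The first lemma is a variant of a standard argument; compare \cite{SS}. Write $\kappa_q(Z)$ for the $q$th cumulant of $Z$.

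\begin{lemma}\label{cf}
Fix $C_0\ge1$. Suppose $\sigma\to\infty$ and $C_0^{-1}\sigma^{-3}\le\rho\le C_0\sigma^{-1}$. There is an $\eps\in(0,1/100]$ such that
\[
Ee^{\ii tZ}=e^{-t^2/2}\big(1+\kappa_3(Z)(\ii t)^3/6\big)+O(\rho\sigma^{-3/4}),
\]
uniformly over $|t|\le\sigma^{2\eps}$ and over all $Z$ with mean $0$, variance $1$, and $|\kappa_q(Z)|\le(C_0q)^{C_0q}\rho\sigma^{3-q}$ for all $q\ge3$.
\end{lemma}

\begin{proof}
Let $J$ be an even integer in $[\sigma^{5\eps},\sigma^{5\eps}+2]$. Take $\eps$ so small that $2(C_0J)^{C_0}\sigma^{2\eps}\le\sigma^{1/16}$ for large $\sigma$. Put $p(z):=\sum_{q=2}^J\kappa_q(Z)z^q/q!$. On the disc $|z|\le2\sigma^{2\eps}$, the terms with $q\ge4$ total at most $\rho\sigma^3\sum_{q\ge4}\sigma^{-15q/16}=O(\rho\sigma^{-3/4})$. The cubic term is $O(\rho\sigma^{6\eps})$. So on this disc
\begin{equation}\label{ep}
e^{p(z)}=e^{z^2/2}\big(1+\kappa_3(Z)z^3/6+O(\rho\sigma^{-3/4})\big).
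\end{equation}
By Cauchy's estimate, the $q$th Taylor coefficient of $e^{p}$ is at most $C\exp(2\sigma^{4\eps})(2\sigma^{2\eps})^{-q}$ in modulus. For $q\le J$ this coefficient equals $E[Z^q]/q!$. Also $Ee^{\ii tZ}$ differs from $\sum_{q<J}E[Z^q](\ii t)^q/q!$ by at most $E[Z^J]t^J/J!$. Hence, for $|t|\le\sigma^{2\eps}$,
\[
|Ee^{\ii tZ}-e^{p(\ii t)}|\le C2^{-J}\exp(2\sigma^{4\eps}).
\]
This decays faster than any power of $\sigma$, and (\ref{ep}) finishes the proof.
\end{proof}

\begin{lemma}\label{elem}
(i) If $p_0,p_1\ge0$ and $p_0+p_1\le1$, then $|p_0+p_1e^{\ii u}|\le p_0+p_1-2p_0p_1\sin^2(u/2)$ for real $u$.

(ii) Fix $C_0$. If $|\xi|\le C_0$ and $\xi$ has a density bounded by $C_0$, then for all real $t,u$,
\[
E\sin^2((t\xi+u)/2)\ge c\big((t^2\wedge1)+\sin^2(u/2)\big).
\]
\end{lemma}

\begin{proof}
Part (i) follows from $|p_0+p_1e^{\ii u}|^2=(p_0+p_1)^2-4p_0p_1\sin^2(u/2)$. For (ii), the set of $y\in[-C_0,C_0]$ with $|\sin((ty+u)/2)|<\delta(|t|\wedge1)$ has measure at most $C\delta$. Taking $\delta$ small gives the lower bound $c(t^2\wedge1)$. Now use $|\sin(u/2)|\le|\sin((t\xi+u)/2)|+C(|t|\wedge1)$.
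\end{proof}

\section{Bounds on the cumulants of the total weight}\label{bounds}

For a pair $e=(x,r)$, define
\[
M(e):=n\prod_{j=1}^d(x^{(j)}\wedge r).
\]
The set $A(e)$ lies in the box with top corner $x$ and sides $x^{(j)}\wedge r$. It contains the open box with top corner $x$ and sides $(x^{(j)}\wedge r)/(2\sqrt d)$, which we call its \emph{inner box}. So with $c_0:=(2\sqrt d)^{-d}$, for $r\le2\sqrt d$,
\begin{equation}\label{vol}
c_0M(e)\le n|A(e)|\le M(e),\qquad M(e)\ge c_0nr^d\prod_jx^{(j)} .
\end{equation}
Put
\[
a_0:=\min\{1/2,\alpha/(4d)\},\qquad g(u):=u^{-a_0}e^{-c_0u/4}.
\]
For $0<\theta\le1$ we have $e^{-\theta M}\le\theta^{-2}M^{-1-\theta}$ and $\int_s^{s+r}(t\wedge r)^{-1-\theta}\ud t\le(2/\theta)(s\wedge r)^{-\theta}$. Integrating one coordinate at a time, we obtain
\begin{equation}\label{up}
n\int_Q\1\{y\in A(x,r)\}e^{-\theta M(x,r)}\ud x\le2^d\theta^{-d-2}M(y,r)^{-\theta}.
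\end{equation}
We shall also use the fact that the image of Lebesgue measure on $(0,\delta]^p$ under the product of the coordinates has density
\begin{equation}\label{prod}
(\log(\delta^p/u))^{p-1}/(p-1)!\qquad(0<u<\delta^p).
\end{equation}

In the next two lemmas, $h\in(0,2\sqrt d]$ stands for the largest of the $r_i$. Set
\[
\phi(x):=\max\{1,M(x,h)^{-1}\},\qquad
\lambda_\beta(\mathrm{d}e):=n\ud x\Big((r/h)^\beta\1\{r\le h\}\frac{\mathrm{d}r}{r}+\delta_0(\mathrm{d}r)\Big).
\]

\begin{lemma}\label{step}
For $0\le a\le1/2$, $0<\theta\le a_0$ and any pair $e=(x,r)$,
\[
\int\1\{e'\sim e\}\phi(x')^ae^{-\theta M(e')}\lambda_{\alpha/2}(\mathrm{d}e')\le C\theta^{-d-2}(1+M(e))\phi(x)^{a+\theta}.
\]
\end{lemma}

\begin{proof}
If $x'\in A(e)$, write its $j$th coordinate as $x^{(j)}-u_j(x^{(j)}\wedge r)$, with $u_j\in[0,1]$. This is at least $(1-u_j)x^{(j)}$, so $\phi(x')\le\phi(x)\prod_j(1-u_j)^{-1}$. Hence $n\int_{A(e)}\phi(x')^a\ud x'\le2^dM(e)\phi(x)^a$. Integration in $r'$ contributes a factor $1+2/\alpha$.

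If instead $x\in A(e')$, then $r'>0$ and $\phi(x')\le\phi(x)$. Apply (\ref{up}), note that $M(x,r')^{-\theta}\le(h/r')^{d\theta}\phi(x)^\theta$, and integrate in $r'$, using $d\theta\le\alpha/4$.
\end{proof}

Let $e_1=(x_1,h)$ and $H\ge1$. Call $(e_2,\dots,e_k)$ \emph{$H$-tight} if no $r_i$ lies in $(0,h/H)$, and $x_i^{(j)}\wedge h\le Hx_1^{(j)}$ for all $i$ and all $j\ge2$.

\begin{lemma}\label{cluster}
For all $k\ge1$ and $e_1=(x_1,h)$,
\[
\int|U|\prod_{i=2}^k\lambda_\alpha(\mathrm{d}e_i)\le(Ck)^{Ck}g(M(e_1)).
\]
For fixed $k$, the configurations that are not $H$-tight contribute at most $CH^{-c}g(M(e_1))$.
\end{lemma}

\begin{proof}
Take a tree $T$ from Lemma \ref{tree}, and root it at $1$. It has at most $2k-1$ vertices, and there are at most $(Ck)^{Ck}$ such trees. Note that $\mu_0\le\lambda_\alpha$. Let $i^-$ be the parent of $i$, and put $M_i:=M(e_i)$, $M_*:=\max_iM_i$ and $\theta:=c_0a_0/(8k)$. Let $\Lambda\ge1$ be the largest of the numbers $\phi(x_i)$, $M_i$ and (for non-null pairs) $h/r_i$, over all vertices of $T$. Then
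\[
\Lambda^\theta\le(1+M_*)\prod_i\phi(x_i)^\theta\prod_{i:r_i>0}(h/r_i)^{\alpha/2}.
\]
Also $(1+M_*)^{2k}e^{-c_0M_*/4}\le(Ck)^{2k}$ and $e^{-c_0M_*/4}\le\prod_ie^{-\theta M_i}$. Therefore
\begin{multline*}
\Lambda^\theta e^{-c_0M_*}\prod_{i\ge2}\lambda_\alpha(\mathrm{d}e_i)\\
\le(Ck)^{2k}e^{-c_0M_1/2}\phi(x_1)^\theta\prod_{i\ge2}\frac{\phi(x_i)^\theta e^{-\theta M_i}}{1+M_{i^-}}\lambda_{\alpha/2}(\mathrm{d}e_i).
\end{multline*}
Multiply by $\prod_{i\ge2}\1\{e_i\sim e_{i^-}\}$, and integrate out leaves one by one using Lemma \ref{step}. Each step costs a factor $C\theta^{-d-2}$ and passes the leaf's power of $\phi$, increased by $\theta$, to its parent. The powers never exceed $4k\theta\le a_0$. The result is at most
\[
(Ck)^{Ck}e^{-c_0M_1/2}\phi(x_1)^{a_0}\le(Ck)^{Ck}g(M_1).
\]
This proves the first claim, with a spare factor $\Lambda^\theta$ in the integrand.

Suppose $e=(x,r)$ and $e'=(x',r')$ are vertices of $T$ with $x'\in A(e)$. The $d$ ratios $(x^{(j)}\wedge h)/(x'^{(j)}\wedge h)$ are at least $1$. Their product is
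\[
M(x,h)/M(x',h)\le(h/r)^dM(e)\phi(x')\le\Lambda^{d+2}.
\]
Following paths in $T$, we see that the configuration is $\Lambda^{2k(d+2)}$-tight. So a configuration that is not $H$-tight has $\Lambda^\theta>H^{\theta/(2k(d+2))}$, which gives the second claim.
\end{proof}

For $m\ge1$ and fixed $H\ge1$, split (\ref{cum}) into $\kappa^{\rm short}_{m,l}+\kappa^{\rm mid}_{m,l}+\kappa^{\rm long}_{m,l}$, according as $h=\max_ir_i$ lies in $(0,Hn^{-1/d}]$, $(Hn^{-1/d},1/H)$ or $[1/H,2\sqrt d]$.

\begin{proposition}\label{cumbd}
For all $m,l\ge0$ with $q:=m+l\ge1$,
\begin{equation}\label{gev}
|\kappa_{m,l}|\le(Cq)^{Cq}(n^{1-m\alpha/d}+L).
\end{equation}
For fixed $m\ge1$ and $l$, we have $\kappa_{m,l}^{\rm long}=O(L)$ for each $H$, and
\[
\lim_{H\to\infty}\limsup_{n\to\infty}\frac{|\kappa^{\rm mid}_{m,l}|}{n^{1-m\alpha/d}+L}=0 .
\]
\end{proposition}

\begin{proof}
Since $\kappa_{0,l}=n$, assume $m\ge1$, and put $\beta:=m\alpha$. Decompose (\ref{cum}) according to the index of the largest $r_i$, and relabel that index as $1$. Each resulting term has the form
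\begin{equation}\label{term}
\int_0^{2\sqrt d}\!\!\int_QG_n(x,h)f_{\beta_1}(h/\|x\|)\,n\ud x\,h^{\beta-1}\ud h,
\end{equation}
where, with $e_1=(x,h)$,
\[
G_n(x,h):=h^{\beta_1-\beta}\int U\prod_{i\ge2}\1\{r_i\le h\}\mu_{\beta_i}(\mathrm{d}e_i).
\]
On $\{r\le h\}$ we have $|\mu_{\beta_i}|\le(\beta_i+2)h^{\beta_i}\lambda_\alpha$. So Lemma \ref{cluster} gives
\begin{equation}\label{G}
|G_n(x,h)|\le(Cq)^{Cq}g(M(x,h)).
\end{equation}
It remains to estimate $\Psi(\beta):=\int_0^{2\sqrt d}h^{\beta-1}J(h)\ud h$, where
\[
J(h):=n\int_Q\1\{\|x\|\ge h/2\}g(M(x,h))\ud x .
\]
By (\ref{vol}),
\begin{equation}\label{small}
g(M(x,h))\le C(nh^d)^{-a_0}\prod_j(x^{(j)})^{-a_0}.
\end{equation}
Thus the range $h\le n^{-1/d}$ contributes $O(n^{1-\beta/d})$ to $\Psi(\beta)$.

Next put $h':=h/(2\sqrt d)$. If $\|x\|\ge h/2$, the number $j$ of coordinates of $x$ that are at least $h'$ is positive. Moreover $M(x,h)$ is at least $n(h')^j$ times the product of the other coordinates. By (\ref{prod}), for $j<d$ such $x$ contribute to $J(h)$ at most
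\[
Ch^{-j}\int_0^ng(u)(\log(n/u))^{d-j-1}\ud u\le Ch^{1-d}L .
\]
Including $j=d$, we get
\begin{equation}\label{J}
J(h)\le ng(c_0nh^d)+Ch^{1-d}L .
\end{equation}
Integrate against $h^{\beta-1}$ over $h>Hn^{-1/d}$. The first term gives at most $n^{1-\beta/d}\int_H^\infty u^{\beta-1}g(c_0u^d)\ud u$. If $\beta>d-1$, the second gives $O(L)$, of which $O(H^{d-1-\beta}L)$ comes from $h<1/H$. If $\beta\le d-1$, it gives $O(n^{(d-1-\beta)/d}L\log n)=o(n^{1-\beta/d})$. Also (\ref{J}) shows that $J(h)=O(L)$ for $h\ge1/H$.

This proves all the claims for fixed $m$. The constant in (\ref{gev}) is uniform in $m$, because $\Psi(\beta)\le(2\sqrt d)^\beta\Psi(d)\le C^\beta L$ for $\beta\ge d$.
\end{proof}

\section{The edges away from the boundary}\label{bulk}

\subsection{Limits of the cumulants}

For $m\ge1$, define $K_{m,l}$ by the right side of (\ref{cum}), with the following changes. Replace $Q$ by $\R^d$, $n$ by $1$, and $f_\beta$ by the constant $\beta$. Fix $x_1=0$ instead of integrating over it. By translation invariance, any other $x_i$ could be fixed instead.

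\begin{lemma}\label{short}
The integrals defining $K_{m,l}$ converge absolutely, and
\[
\lim_{H\to\infty}\lim_{n\to\infty}n^{m\alpha/d-1}\kappa_{m,l}^{\rm short}=K_{m,l}.
\]
\end{lemma}

\begin{proof}
Put $h=un^{-1/d}$ in (\ref{term}). By Lemma \ref{tree}, $U=0$ unless every $x_i$ is within $2kh$ of $x$. So for $x$ interior to $Q$ and $n$ large, scaling shows that $G_n(x,un^{-1/d})$ equals its whole-space analogue $G(u)$. Dominated convergence on $u\le H$ is justified by (\ref{G}) and (\ref{small}). Finally (\ref{G}) gives $|G(u)|\le Cg(u^d)$, even with $|U|$ in place of $U$, so we may let $H\to\infty$.
\end{proof}

The third cumulant in the binomial case will involve
\[
K':=K_{3,0}-3K_{1,1}K_{2,1}+3K_{1,1}^2K_{1,2}-K_{1,1}^3 .
\]

\begin{lemma}\label{Kzeros}
As functions of $\alpha$, both $K_{3,0}$ and $K'$ have finitely many zeros in $(0,\infty)$.
\end{lemma}

\begin{proof}
We show that they extend analytically to $\mathrm{Re}\,\alpha>-1/4$ and are positive for large real $\alpha$. Let $m+l\le3$. For a partition $\pi$ of $[k]$, take independent unit Poisson processes $\cH_S$, $S\in\pi$, on $\R^d$. For $i\in S$, let $R_i$ be the distance from $x_i$ to its nearest predecessor in $\cH_S\cup\{x_j:j\in S\}$. Integrating $U$ over the $r_i$ gives $\sum_\pi c_\pi E\prod_iR_i^{\beta_i}$.

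Let $D$ be the diameter of $\{x_1,\dots,x_k\}$. If $k\ge2$, this set splits into two groups at distance at least $D/k$. The mixed moments of the variables $R_i^{\beta_i}\1\{R_i<D/(2k)\}$ factorize over the groups. So their alternating sum vanishes, as for a joint cumulant of independent families. Hence
\begin{equation}\label{Krep}
K_{m,l}=\sum_\cB\sum_\pi c_\pi\int E\Big[\prod_iR_i^{\beta_i};\ \max_iR_i\ge\frac{D}{2k}\Big]\ud x_2\cdots\mathrm{d}x_k .
\end{equation}
The event here has probability at most $Ce^{-cD^d}$. The positive moments of the $R_i$ are bounded uniformly in the $x_j$, and $E R_i^{-3/2}\le C+\sum_{j\ne i}\|x_i-x_j\|^{-3/2}$. By the Cauchy--Schwarz inequality, (\ref{Krep}) converges absolutely and locally uniformly for $\mathrm{Re}\,\alpha>-1/4$. It is therefore analytic there.

Now let $p:=\alpha/d\ge1$. Let $v$ be the volume of an orthant of the unit ball, and let $vR^d$ be exponential with mean one, so that $ER^{j\alpha}=v^{-jp}\Gamma(1+jp)$. Each $R_i$ is at most the distance from $x_i$ to its nearest predecessor in $\cH_S$ alone, which has the law of $R$. In each block, bound all the $R_i$ by the largest of these distances, and sum over which one is largest. After integration over the $x_i$, a term of (\ref{Krep}) is then at most
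\[
CE\Big[\max_S R_S^{d(k-1)}\prod_{S\in\pi}R_S^{\sum_{i\in S}\beta_i}\Big]
\]
in modulus, where the $R_S$ are independent copies of $R$. Thus $|K_{m,l}|\le Cp^2v^{-mp}\Gamma(1+mp)$.

In $K_{3,0}$, the terms in which $\pi$ has one block are nonnegative, and the one with $k=1$ is $v^{-3p}\Gamma(1+3p)$. Since $\Gamma(1+p)^2\le\Gamma(1+2p)$, both $K_{3,0}$ and $K'$ are at least
\[
v^{-3p}\big(\Gamma(1+3p)-Cp^6\Gamma(1+2p)\Gamma(1+p)\big).
\]
By Stirling's formula this is positive for large $p$.
\end{proof}

\subsection{The characteristic function}

We use shielded blocks, a device familiar from variance lower bounds such as those of \cite{AB}.

\begin{lemma}\label{bulkcf}
For large $n$ and all real $t,u$,
\[
|Ee^{\ii tF+\ii uN}|\le\exp\Big(-cn\big[(t^2n^{-2\alpha/d}\wedge1)+\sin^2(u/2)\big]\Big).
\]
Consequently $\Var(F-bN)\ge cn^{1-2\alpha/d}$ for all real $b$.
\end{lemma}

\begin{proof}
Dilate by $n^{1/d}$, which replaces $t$ by $t':=tn^{-\alpha/d}$. The dilated cube contains at least $cn$ disjoint translates of $[-2,2]^d$, called blocks. Let $\delta:=1/(20d)$, and let $\mathbf{u}_1,\dots,\mathbf{u}_d$ be the unit coordinate vectors. In coordinates centred on a block, put
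\[
D:=[0,\delta]^d,\quad D_0:=-\mathbf{u}_1+[-2\delta,-\delta]^d,\quad D_j:=\mathbf{u}_j+[-2\delta,-\delta]^d\quad(j\in[d]).
\]
Call the block \emph{good} if each $D_j$, $0\le j\le d$, holds exactly one point $w_j$, and the block has no other point outside $D$. Blocks are good independently, with a fixed positive probability.

In a good block, suppose $y\in D$ and $y\po x$ for a Poisson point $x\notin D$. Each $w_j$ has a negative coordinate, so $x$ is outside the block. Its largest coordinate $x^{(j)}$ therefore exceeds $2$. Then $w_j\po x$, and
\[
\|x-y\|^2-\|x-w_j\|^2\ge(2-6d\delta)x^{(j)}-\|w_j\|^2>0 .
\]
So the points in $D$ do not affect edges from points outside $D$. Also each point of $D$ is joined to $w_0$ or to another point of $D$.

Condition on everything except the points in the sets $D$ of the good blocks. These sets then make independent additive contributions to $(F,N)$. An empty $D$ contributes $(0,0)$, and a single uniform point $Y$ contributes $(\|Y-w_0\|^\alpha,1)$. The variable $\|Y-w_0\|^\alpha$ is bounded and has a bounded density. By Lemma \ref{elem}, each good block gives a factor of modulus at most $1-c((t'^2\wedge1)+\sin^2(u/2))$. Averaging over the set of good blocks proves the first claim. For the second, put $u=-bt$ and let $t\to0$.
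\end{proof}

\section{The edges near the boundary}\label{bdry}

\subsection{The limiting model near an axis}

Write $x=(s,z)$, where $s$ is the first coordinate. Call the coordinates of $z$ \emph{transverse}, and let $\tau(z)$ be their product. The limiting model lives on the slab $(0,1]\times(0,\infty)^{d-1}$, with unit intensity, and measures lengths in the first coordinate only. For $d=2$ it is the directed linear tree or forest of \cite{PW06}. Thus, for $e=((s,z),r)$, we put
\[
A(e):=\{(s',z'):(s-r)^+<s'<s,\ z'\po z\},
\]
and define $U$ and $\mu_\beta$ as before, with $n=1$ and with $s$ in place of $\|x\|$.

The model is invariant under positive diagonal maps of determinant one acting on $z$. For an invariant integrand, let $\int^*$ mean that we set $z_1=(\tau_1,1,\dots,1)$ and replace $\mathrm{d}z_1$ by $\mathrm{d}\tau_1$. With $\tau_i:=\tau(z_i)$ and coordinatewise logarithms, the transverse measure is then
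\begin{equation}\label{pin}
\tau_1\cdots\tau_k\ud(\log\tau_1)\prod_{i\ge2}\mathrm{d}(\log z_i-\log z_1).
\end{equation}
Giving another index the role of $1$ is a linear change of these variables with determinant $\pm1$. So it does not alter the integral. With $\cB$ running over partitions of $[m]$, define
\begin{equation}\label{Bdef}
B_m:=\frac{d}{(d-2)!}\sum_\cB\int^*U\prod_{i=1}^k\mu_{\beta_i}(\mathrm{d}e_i).
\end{equation}

\begin{lemma}\label{long}
For $\alpha>1/m$, the integrals in (\ref{Bdef}) converge absolutely, $B_m$ is real-analytic in $\alpha$, and
\[
\lim_{H\to\infty}\lim_{n\to\infty}L^{-1}\kappa^{\rm long}_{m,0}=B_m .
\]
\end{lemma}

\begin{proof}
Fix $H$, and consider (\ref{term}) with $h\ge1/H$. Since $\|x\|\ge h/2$, some coordinate of $x$ is bounded below. Suppose it is the first, and put $\tau:=n\tau(z)$. By (\ref{G}), the integrand is at most $Cg(c\tau)$.

Let $\delta:=1/\log n$. By (\ref{prod}), the image of $L^{-1}n\ud z$ under $z\mapsto\tau$ has a density that is at most $C(1+|\log\tau|)^{d-2}$ and tends to $1/(d-2)!$. This holds whether $z$ ranges over $(0,1]^{d-1}$ or over $(0,\delta]^{d-1}$. So the $z$ outside $(0,\delta]^{d-1}$ contribute $o(L)$. By symmetry we may restrict $x$ to $(0,1]\times(0,\delta]^{d-1}$ and multiply by $d$.

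Fix $s,\tau,h$, and take any $z=z(n)\in(0,\delta]^{d-1}$ with $n\tau(z)=\tau$. In the integral $G_n((s,z),h)$, apply to all transverse variables the diagonal map taking $z$ to $(\tau,1,\dots,1)$. Its determinant is $n$, so it turns $n\ud x_i$ into Lebesgue measure.

Fix $H'$. For large $n$, the $H'$-tight configurations lie in a fixed bounded set in the new variables. On this set the original transverse coordinates are at most $H'\delta\to0$. Hence $\|x_i\|\to s_i$, and $U$ converges boundedly and almost everywhere to its version in the slab. By Lemma \ref{cluster}, the remaining configurations contribute $O((H')^{-c})$, uniformly in $n$. By Fatou's lemma the same is true in the slab.

Therefore $G_n((s,z),h)$ converges to its slab version $G(s,\tau,h)$, and $|G(s,\tau,h)|\le Cg((s\wedge h)\tau)$. Since $z(n)$ was arbitrary, the convergence persists after averaging over $z$ with $\tau$ given. Dominated convergence now shows that $L^{-1}\kappa_{m,0}^{\rm long}$ tends to the part of (\ref{Bdef}) with $\max_ir_i\ge1/H$.

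The bound on $G$ also holds with $|U|$ in place of $U$ and $\1_{(0,2]}$ in place of each $f_{\beta_i}$. Moreover, for $m\alpha>1$,
\[
\int_0^1\!\!\int_0^{2s}\!\!\int_0^\infty g((s\wedge h)\tau)\ud\tau\,h^{m\alpha-1}\ud h\ud s\le C\int_0^2h^{m\alpha-2}\ud h<\infty .
\]
This gives absolute convergence, and lets $H\to\infty$. For complex $\alpha$ in a compact subset of $\{\mathrm{Re}\,\alpha>1/m\}$, the integrand is dominated by a constant times the sum of these majorants for two real values of $\alpha$. Analyticity follows.
\end{proof}

\subsection{The sign of the third cumulant}

\begin{lemma}\label{Bsign}
(i) For each $d\ge2$, we have $B_3>0$ for all large $\alpha$.

(ii) For the tree with $\alpha=d$, we have $B_3<0$ for all large $d$.
\end{lemma}

\begin{proof}
We omit the factor $d/(d-2)!$. In this proof $C_*$ and $c_*$ denote absolute constants. The term $k=1$ of (\ref{Bdef}) is
\begin{equation}\label{diag}
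\int_0^1\!\!\int_0^{2s}\frac{f_{3\alpha}(r/s)r^{3\alpha-1}}{s\wedge r}\ud r\ud s=\frac1{3\alpha-1}-\frac{\chi}{3\alpha}.
\end{equation}
Put $a_S:=|\bigcap_{i\in S}A(e_i)|$, $a_*:=\max_ia_i$ and $y_{ij}:=a_{ij}+\1\{e_i\sim e_j\}$. For $k=2$ we have directly
\begin{equation}\label{U2}
|U|=|w_{12}-w_1w_2|\le y_{12}e^{-a_*}.
\end{equation}
For $k=3$ we claim that
\begin{equation}\label{U3}
|U+a_{123}w_1w_2w_3|\le C_*(y_{12}y_{13}+y_{12}y_{23}+y_{13}y_{23})e^{-a_*}.
\end{equation}
Suppose $y_{12}$ is the largest of the three, and let $y:=y_{13}+y_{23}\le2y_{12}$. If $y\ge1$, the claim holds because the left side is at most $C_*e^{-a_*}$. If $y<1$, then $e_3$ is adjacent to neither of the other pairs, and
\begin{align*}
U&=w_{12}w_3(e^{a_{13}+a_{23}-a_{123}}-1)-w_1w_2w_3(e^{a_{13}}+e^{a_{23}}-2)\\
&=w_3(w_{12}-w_1w_2)O(y)+w_1w_2w_3(-a_{123}+O(y^2)).
\end{align*}
With (\ref{U2}), this proves (\ref{U3}).

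Next we integrate over the transverse variables. Put $\ell:=\min_i(s_i\wedge r_i)$ and $\tau_*:=\max_i\tau_i$, so that $a_*\ge\ell\tau_*$. Let $q_{ij}:=\exp(-\frac12\|\log z_i-\log z_j\|_1)$, whose integral over $\log z_i-\log z_j$ is $4^{d-1}$. We have $a_{ij}\le\tau(z_i\wedge z_j)=q_{ij}\sqrt{\tau_i\tau_j}$. If $e_i\sim e_j$, then $z_i$ and $z_j$ are comparable, so $q_{ij}\tau_*\ge\sqrt{\tau_i\tau_j}$. Thus
\begin{equation}\label{yij}
y_{ij}\le q_{ij}\tau_*(1+\tau_*)/\sqrt{\tau_i\tau_j}.
\end{equation}
In particular, $\tau_1\tau_2y_{12}\le q_{12}\tau_*^2(1+\tau_*)$ and $\tau_1\tau_2\tau_3y_{12}y_{13}\le q_{12}q_{13}\tau_*^3(1+\tau_*)^2$. In (\ref{pin}), integrate first over $\log\tau_1$, which differs from $\log\tau_*$ by a function of the other variables. We find that the right sides of (\ref{U2}) and (\ref{U3}) have transverse integrals at most
\begin{equation}\label{sixteen}
C_*16^d\ell^{-5}.
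\end{equation}
Also $a_{123}\le\tau(z_1\wedge z_2\wedge z_3)\le\tau_*(q_{12}q_{13})^{1/2}$. So for $k=2,3$ there is a function $p(z)$ of the transverse variables alone such that
\begin{equation}\label{pz}
|U|\le p(z)e^{-\ell\tau_*},\qquad\int^*p(z)e^{-\ell\tau_*}\le C_d\ell^{-5}\quad(0<\ell\le1),
\end{equation}
where $C_d$ depends only on $d$.

(i) Fix $d$ and a term with $k\ge2$. Let $V_\alpha(z)$ be its integral over the $s_i$ and $r_i$. The measure in each $(s_i,r_i)$ has total variation at most $2/\alpha$. By (\ref{pz}), the part $\ell>1/2$ of $V_\alpha(z)$ is $O(\alpha^{-2})p(z)e^{-\tau_*/2}$. The part $\ell\le1/2$ has absolute transverse integral $O(2^{-\alpha})$. So the term is $O(\alpha^{-2})$, and (\ref{diag}) settles the case of the tree.

For the forest, (\ref{diag}) is asymptotic to $1/(9\alpha^2)$. By dominated convergence it suffices to show that $\alpha^2V_\alpha(z)\to0$ for each $z$. As in Lemma \ref{Kzeros}, integration over the $r_i$ gives $\sum_\pi c_\pi E\prod_iR_i^{\beta_i}$, where now $R_i\le s_i$ is an edge length in the slab. The region where some $s_i\le1/2$ contributes $O(2^{-\alpha})$.

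Elsewhere, since there is no root, $R_1/s_1\le1-(S\wedge\frac12)$. Here $S>0$ is the least first coordinate of a point of the relevant Poisson process with transverse part $\po z_1$ (or $1$ if there is none). So this region contributes $O(\alpha^{-2})E[(1-(S\wedge\frac12))^\alpha]=o(\alpha^{-2})$, as required.

(ii) For the tree the measures are positive. For $\alpha=d\ge10$, the integral of $\ell^{-5}$ over the $s_i,r_i$ is at most $C_*$. By (\ref{diag})--(\ref{sixteen}), it suffices to show that $\int^*a_{123}w_1w_2w_3\prod_i\mu_\alpha(\mathrm{d}e_i)$ grows faster than $16^d$.

Restrict to $r_1,r_2,r_3\ge3/4$. This set has measure at least $c_*d^{-3}$ in the variables $s_i,r_i$. On it, $a_{123}\ge\frac12\tau(z_1\wedge z_2\wedge z_3)$ and $w_i\ge e^{-\tau_i}$. Write $\tau(z_1\wedge z_2\wedge z_3)$ as an integral over a fourth point $z_0\po z_1,z_2,z_3$, and let $z_0$ play the role of $z_1$ in (\ref{pin}). With $j:=d-2$, for $\tau_0\le1$,
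\[
\int\1\{z_0\po z\}e^{-\tau(z)}\ud z=\int_{\tau_0}^\infty e^{-u}\frac{(\log(u/\tau_0))^j}{j!}\ud u\ge\frac{(\log(1/\tau_0))^j}{e\,j!}.
\]
The cube of the last expression has integral $e^{-3}(3j)!/(j!)^3\ge c_*27^dd^{-2}$ over $0<\tau_0\le1$. This gives the lower bound $c_*27^dd^{-5}$, which suffices.
\end{proof}

\subsection{The variance and the characteristic function}

We return to the cube. By (\ref{void}), the cost of adding a point $y$ to $\cS$ is
\begin{multline}\label{add}
\Delta(y;\cS):=F(\cS\cup\{y\})-F(\cS)\\
=R(y;\cS)^\alpha-\sum_{x\in\cS}\int_0^\infty\1\{y\in A(x,r),\ \cS\cap A(x,r)=\emptyset\}f_\alpha(r/\|x\|)r^{\alpha-1}\ud r .
\end{multline}
Let $0<\delta\le1/4$, and suppose $y=(s,z)$ has $s>1-\delta$ and $n\tau(z)\ge1$. For fixed $c>0$ and all $r\le2\sqrt d$,
\begin{align}
n\int_Q\1\{y\in A(x,r)\}e^{-cM(x,r)}\ud x&\le Cr^{-\alpha/4},\label{h1}\\
n\int_Q\1\{y\po x\}e^{-cM(x,r)}\ud x&\le C\delta r^{-2d},\label{h2}
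\end{align}
with $C$ independent of $\delta$. The first bound follows from (\ref{up}) with $\theta=c\wedge a_0$, since $M(y,r)\ge c_0r^d/2$. The second follows from $e^{-cM}\le CM^{-2}$ and (\ref{vol}).

\begin{lemma}\label{varlow}
For large $n$, $\Var F\ge cL$.
\end{lemma}

\begin{proof}
Let $D:=\{(s,z)\in Q:s>1-\delta,\ 1\le n\tau(z)\le2\}$. By (\ref{prod}), $n|D|\ge c\delta L$. For $y\in D$, with probability bounded below, $y$ has exactly one predecessor in $\Po_n$, and it has first coordinate at most $1/2$. So $ER(y;\Po_n)^\alpha\ge c$, uniformly in $\delta$. By the Mecke formula, (\ref{h1}) and (\ref{h2}), the sum in (\ref{add}) has mean at most
\[
C\int_0^{2\sqrt d}r^{\alpha-1}\min\{r^{-\alpha/4},\delta r^{-2d}\}\ud r,
\]
which tends to zero with $\delta$. Fix $\delta$ so that $E\Delta(y;\Po_n)\ge c$ on $D$. Then
\[
\Cov(F,\card(\Po_n\cap D))=n\int_DE\Delta(y;\Po_n)\ud y\ge cn|D|,
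\]
and the Cauchy--Schwarz inequality gives the result.
\end{proof}

Regions near an axis cannot be shielded as in Lemma \ref{bulkcf}. Instead we use regions that are far apart in logarithmic coordinates.

\begin{lemma}\label{bdrycf}
Suppose $d\ge3$, and fix $a>0$. For large $n$, all $|t|\le(\log n)^a$ and all real $u$,
\[
|Ee^{\ii tF+\ii uN}|\le\exp\Big(-\frac{c(t^2\wedge1)L}{(\log\log n)^{d-2}}\Big)+(\log n)^{-a}.
\]
\end{lemma}

\begin{proof}
Let $H:=(\log n)^{a'}$, with $a'$ a large constant. Consider the vectors $z$ with $n\tau(z)=1$ whose first $d-2$ coordinates are integer powers of $H^2$ in $[n^{-1/(d-1)},n^{-1/d}]$. List them as $z_1,\dots,z_\nu$. All their coordinates are at most $n^{-1/d}$, and $cL(\log\log n)^{2-d}\le\nu\le L$. For a small constant $\delta\le1/4$, put
\[
D_i:=(1-\delta,1]\times\prod_j(z_i^{(j)},2z_i^{(j)}],\qquad
V_i:=(0,1]\times\prod_j(z_i^{(j)}/H,Hz_i^{(j)}].
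\]
The $V_i$ are disjoint subsets of $Q$, and $D_i\subset V_i$. Write $\Po_n$ as a union of independent Poisson processes $\eta,\eta_1,\dots,\eta_\nu$, where $\eta_i$ has intensity $n/2$ on $D_i$. Then $\card(\eta_i)$ has mean $\delta/2$, and $\eta$ has intensity between $n/2$ and $n$ throughout $Q$.

\emph{Step 1: additivity.} Consider the following two conditions.
\begin{itemize}
\item[(a)] If $x\in\Po_n$ and $\eta\cap A(x,r)=\emptyset$, then $M(x,r)<(\log n)^2$.
\item[(b)] The first coordinates of the points of $\bigcup_i\eta_i$ are more than $H^{-1/d}$ apart.
\end{itemize}
For (a) it suffices to test, for each $x$, the least $r$ with $M(x,r)\ge(\log n)^2$. So (a) fails with probability at most $n\exp(-c_0(\log n)^2/2)$. Condition (b) fails with probability at most $C\nu^2H^{-1/d}$.

Suppose both hold, and $A(x,r)\cup\{x\}$ meets two different $\eta_i$, where $x=(s,z)\in\Po_n$. Then $r\ge H^{-1/d}$, $s\ge1/2$ and $n\tau(z)\ge H^2$. Hence $M(x,r)\ge H/2$, and by (a), $A(x,r)$ meets $\eta$. So, given that $\eta$ is present, each term of (\ref{void}) is affected by at most one $\eta_i$. Consequently
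\[
F=F(\eta)+\sum_i\big(F(\eta\cup\eta_i)-F(\eta)\big).
\]
The summands are independent given $\eta$. Let the $Y_i$ be uniform on $D_i$, independent of each other and of $\eta$. Applying Lemma \ref{elem}(i) to the cases $\card(\eta_i)=0,1$, we obtain
\begin{equation}\label{prodcf}
|Ee^{\ii tF+\ii uN}|\le E\prod_i\Big(1-c\sin^2\frac{t\Delta(Y_i;\eta)+u}2\Big)+CL^2H^{-1/d}.
\end{equation}

\emph{Step 2: localization.} Put $\Delta_i:=\Delta(Y_i;\eta\cap V_i)$. These variables are independent. We claim that
\begin{equation}\label{loc}
E|\Delta(Y_i;\eta)-\Delta_i|\le C(H^{-1}+H^{-3\alpha/(8d)}).
\end{equation}
The first terms in (\ref{add}) differ only if $Y_i$ has a predecessor in $\eta\setminus V_i$. This has probability $O(1/H)$. For the sums we use the Mecke formula. Fix $Y_i$ and $(x,r)$ with $Y_i\in A(x,r)$, and write $M:=M(x,r)$.

If $x\notin V_i$, the term occurs in only one sum, and its indicator has mean at most $e^{-c_0M/2}$. In this case $M\ge cr^dH$.

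If $x\in V_i$, the inner box of $A(x,r)$ lies in $V_i$. So the two indicators differ with probability at most $e^{-c_0M/2}\min\{1,n|A(x,r)\setminus V_i|\}$. Also $n|A(x,r)\setminus V_i|\le dM/H$ when $r\ge n^{-1/d}$.

In both cases the mean difference is at most $e^{-c_0M/2}$ for all $r$, and at most $CH^{-1}e^{-c_0M/4}$ for $r\ge H^{-1/(2d)}$. Integrating by means of (\ref{h1}) gives (\ref{loc}). We may therefore replace $\Delta(Y_i;\eta)$ by $\Delta_i$ in (\ref{prodcf}), at a cost of $C\nu|t|$ times the right side of (\ref{loc}). For $a'$ large, the errors total at most $(\log n)^{-a}$.

\emph{Step 3: one factor.} It remains to show that
\begin{equation}\label{one}
E\sin^2((t\Delta_i+u)/2)\ge c(t^2\wedge1).
\end{equation}
Let $D':=(\frac14,\frac12]\times\prod_j(z_i^{(j)}/2,z_i^{(j)}]$ and $\eta':=\eta\cap(V_i\setminus D')$. Let $G$ be the event that $Y_i$ has no predecessor in $\eta'$, and that $\eta'\cap A(x,\frac14)\ne\emptyset$ for every $x\in\eta'$ with $Y_i\po x$. For such $x$, the set $A(x,\frac14)$ misses $D'$ and its inner box lies in $V_i$. By (\ref{h2}), $P[G]\ge\exp(-2^{d-1})-C\delta$. Fix $\delta$ to make this positive.

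Independently of $(\eta',Y_i)$, with a fixed positive probability $\eta\cap D'$ is a single uniform point $w$. If $G$ also occurs, the first term of (\ref{add}) for $\Delta_i$ is $\|Y_i-w\|^\alpha$. The sum in (\ref{add}) involves only $r<\frac14$, so it does not depend on $w$. Given $(\eta',Y_i)$, the variable $\|Y_i-w\|^\alpha$ is bounded. It has a bounded density, because its derivative in $w^{(1)}$ is bounded away from zero. Lemma \ref{elem}(ii) now gives (\ref{one}).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rate}}\label{proofs}

Assume $d\ge3$, or $d=2$ and $\alpha<1$. Then $\sigma\to\infty$, $\sigma^2\le Cn$, and $\rho$ has the same order as $n^{-1/2}+L\sigma^{-3}$. In particular $c\sigma^{-3}\le\rho\le C\sigma^{-1}$. By Proposition \ref{cumbd} and Lemmas \ref{short} and \ref{long}, for $m\ge1$,
\begin{equation}\label{asym}
\begin{aligned}
\kappa_{m,l}&=(K_{m,l}+o(1))n^{1-m\alpha/d}&&(m\alpha<d),\\
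\kappa_{m,0}&=K_{m,0}n^{1-m\alpha/d}+(B_m+o(1))L&&(m\alpha\ge d).
\end{aligned}
\end{equation}
The weight on $\X_n$ has the law of $F$ given $N=n$. Put $b:=0$ in the Poisson case and $b:=\kappa_{1,1}/n$ in the binomial case. Set
\[
v_n:=\Var(F-bN),\qquad X:=\frac{F-EF-b(N-n)}{\sqrt{v_n}},\qquad Y:=\frac{N-n}{\sqrt n}.
\]
In the binomial case $X$ and $Y$ are uncorrelated. In both cases $v_n=\kappa_{2,0}-nb^2$, and $|b|\le C(n^{-\alpha/d}+L/n)$ by (\ref{gev}).

Define
\begin{equation}\label{consts}
s_\alpha^2:=K_{2,0},\quad t_\alpha^2:=K_{2,0}-K_{1,1}^2,\quad u_\alpha^2:=B_2|_{\chi=1},\quad u_{\alpha,0}^2:=B_2|_{\chi=0}.
\end{equation}
If $\alpha<d/2$, then (\ref{asym}) shows that $n^{2\alpha/d-1}v_n$ tends to $s_\alpha^2$ in the Poisson case and to $t_\alpha^2$ in the binomial case. These are positive by Lemma \ref{bulkcf}. If $\alpha\ge d/2$, then $nb^2=O(1)$, so $v_n/L\to B_2$. This is positive by Lemma \ref{varlow}. Thus $v_n$ always has order $\sigma^2$.

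By multilinearity and the bound on $b$, (\ref{gev}) remains true with $F-bN$ in place of $F$. So every joint cumulant of $X$ and $Y$ of order $q\ge3$ is at most
\begin{equation}\label{norm}
(Cq)^{Cq}(n^{1-q/2}+L\sigma^{-q})\le(Cq)^{Cq}\rho\sigma^{3-q}
\end{equation}
in modulus. Hence Lemma \ref{cf} applies to $X$, and in the binomial case to every combination of $X$ and $Y$ of unit variance. Let $\eps$ be as in that lemma. Put
\[
\kappa:=\kappa_3(X)=O(\rho),\qquad\psi(t,v):=Ee^{\ii tX+\ii vY}.
\]

We need two bounds on $\psi$. First, for each fixed $a>0$,
\begin{equation}\label{tail1}
|\psi(t,v)|=O(\sigma^{-a})\qquad(\sigma^\eps/2\le|t|\le2\sigma^4,\ v\in\R).
\end{equation}
This follows from Lemma \ref{bulkcf} if $\alpha<d/2$, and from Lemma \ref{bdrycf} if $\alpha\ge d/2$.

Second, the coefficient of $N$ in $tX+vY$ is $u=v/\sqrt n-tb/\sqrt{v_n}$, and $|b|\sqrt{n/v_n}\le C_1$ for some constant $C_1\ge1$. If $2C_1|t|\le|v|\le\pi\sqrt n$, then $|v|/(2\sqrt n)\le|u|\le3\pi/2$. So Lemma \ref{bulkcf} gives
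\begin{equation}\label{tail2}
|\psi(t,v)|\le e^{-cv^2}\qquad(2C_1|t|\le|v|\le\pi\sqrt n).
\end{equation}

\begin{lemma}\label{final}
In all four models, $\Var\,\LL^\alpha(\cS_n)\sim v_n$ and $E[W_n^3]=\kappa+O(\rho\sigma^{-2/3})$. Moreover,
\begin{align}
Ee^{\ii tW_n}&=e^{-t^2/2}(1+\kappa(\ii t)^3/6)+O(\rho\sigma^{-2/3})&&(|t|\le\sigma^\eps),\label{f1}\\
Ee^{\ii tW_n}&=O(\sigma^{-4})&&(\sigma^\eps\le|t|\le\sigma^4).\label{f2}
\end{align}
\end{lemma}

\begin{proof}
In the Poisson case $W_n=X$, and the claims follow from Lemma \ref{cf} and (\ref{tail1}).

In the binomial case we use Fourier inversion in $N$, as in Bartlett \cite{Bar}. By Stirling's formula for $P[N=n]$,
\begin{equation}\label{bart}
E[e^{\ii tX}\mid N=n]=\frac{1+O(1/n)}{\sqrt{2\pi}}\int_{-\pi\sqrt n}^{\pi\sqrt n}\psi(t,v)\ud v,
\end{equation}
where the prefactor does not depend on $t$. Note that $1/n=O(\rho/\sigma)$. Set
\[
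\psi_0(t,v):=e^{-(t^2+v^2)/2}\big(1+\ii^3\kappa_3(tX+vY)/6\big).
\]
Let $|t|\le2\sigma^\eps$. By Lemma \ref{cf} and (\ref{tail2}),
\begin{equation}\label{diff}
|\psi-\psi_0|\le\begin{cases}C\rho\sigma^{-3/4}&(|v|\le\sigma^{2\eps}/2),\\ Ce^{-cv^2}&(\sigma^{2\eps}/2<|v|\le\pi\sqrt n).\end{cases}
\end{equation}
Put $\mu:=-E[XY^2]/2=O(\rho)$. Integrating $\psi_0$ over $v$, we obtain
\begin{equation}\label{cond}
E[e^{\ii tX}\mid N=n]=e^{-t^2/2}\big(1+\ii t\mu+\kappa(\ii t)^3/6\big)+O(\rho\sigma^{-2/3}).
\end{equation}

This estimate may be differentiated three times at $t=0$. To see this, recall the Landau--Kolmogorov inequality for supremum norms on $[-1,1]$: for $j<q$,
\[
\|f^{(j)}\|_\infty\le C_q\big(\|f\|_\infty+\|f\|_\infty^{1-j/q}\|f^{(q)}\|_\infty^{j/q}\big).
\]
Apply it to $f=(\psi-\psi_0)(\cdot,v)$, with $j\le3$ and $q=200$. By (\ref{norm}), each moment of $X$ is bounded, so $\|f^{(q)}\|_\infty\le C$. By (\ref{diff}), the integral of $|f^{(j)}(0)|$ over $|v|\le\pi\sqrt n$ is at most $C\sigma^{2\eps}(\rho\sigma^{-3/4})^{1-3/q}$. This is $O(\rho\sigma^{-2/3})$, since $\rho\sigma^{-3/4}\ge c\sigma^{-4}$ and $\eps\le1/100$.

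Hence the first three moments of $X$ given $N=n$ are $\mu$, $1$ and $\kappa+3\mu$, up to errors $O(\rho\sigma^{-2/3})$. To the same accuracy, its conditional variance is $1$ and its conditional third central moment is $\kappa$. Now $W_n$ is distributed as $X$ given $N=n$, standardized. This proves the claims about moments. Standardizing in (\ref{cond}) removes the term $\ii t\mu$ and gives (\ref{f1}).

For (\ref{f2}), split the integral in (\ref{bart}) at $|v|=2C_1|t|$, and use (\ref{tail1}) and (\ref{tail2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{f1}), $W_n\tod\NN(0,1)$. The variance asymptotics follow from Lemma \ref{final} and the limits found after (\ref{consts}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
(i) Put $G(x):=\Phi(x)+\kappa(1-x^2)\Phi'(x)/6$. The Fourier transform of $G'$ is $\hat G(t):=e^{-t^2/2}(1+\kappa(\ii t)^3/6)$. Esseen's smoothing inequality \cite[Section XVI.3]{Fel} states that, for $T>0$,
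\[
\sup_x|P[W_n\le x]-G(x)|\le\frac1\pi\int_{-T}^T\frac{|Ee^{\ii tW_n}-\hat G(t)|}{|t|}\ud t+\frac{24\sup|G'|}{\pi T}.
\]
Take $T=\sigma^4$. The integrand is bounded for $|t|\le\sigma^{-4}$. Elsewhere its numerator is $O(\rho\sigma^{-2/3})$, by (\ref{f1}) and (\ref{f2}). So the right side is $O(\rho\sigma^{-2/3}\log\sigma)$. By Lemma \ref{final} we may replace $\kappa$ by $E[W_n^3]$.

(ii) We have $v_n^{3/2}\kappa=\kappa_{3,0}-3b\kappa_{2,1}+3b^2\kappa_{1,2}-b^3n$. If $\alpha<d/2$, each term is given by (\ref{asym}). If $\alpha\ge d/2$, the last three terms tend to zero, by (\ref{gev}). Put $K:=K_{3,0}$ in the Poisson case and $K:=K'$ in the binomial case. Then
\begin{equation}\label{third}
v_n^{3/2}\kappa=\begin{cases}(K+o(1))n^{1-3\alpha/d}&(\alpha<d/3),\\ Kn^{1-3\alpha/d}+(B_3+o(1))L&(\alpha\ge d/3).\end{cases}
\end{equation}
Together with the asymptotics of $v_n$, this shows that $\gamma$ exists. It is a positive multiple of $K$ if $\alpha<d/3$, and of $B_3$ if $\alpha\ge d/3$. The one exception is $d=2$, $\alpha=2/3$, where it is a positive multiple of $K+B_3$. The second claim follows from (i), since $\sup_x|1-x^2|\Phi'(x)=(2\pi)^{-1/2}$.

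(iii) By Lemma \ref{Kzeros}, $K$ has finitely many zeros. By Lemmas \ref{long} and \ref{Bsign}(i), $B_3$ is analytic on $(1/3,\infty)$ and eventually positive. So it has finitely many zeros in $[d/3,\infty)$.

(iv) For the tree and $d$ large, Lemma \ref{Bsign} shows that $B_3$ is negative at $\alpha=d$ and positive for large $\alpha$. By continuity it vanishes at some $\alpha>d$.
\end{proof}

\end{document}
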